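\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}

\title[Counting statistics on flat surfaces via independent loops]{Counting statistics on flat surfaces\\ via independent loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30F30, 60F05, 60K05}
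\keywords{Translation surfaces, saddle connections, limit laws, renewal theory}

\begin{document}

\begin{abstract}
We give a short proof of the large deviation and central limit theorems of Cantrell and Pollicott for saddle connection paths on translation surfaces. Cutting paths at their returns to one saddle connection reduces both results to classical facts about sums of independent random vectors.
\end{abstract}

\maketitle

\section{Introduction}

A geodesic on a negatively curved surface can be measured geometrically, using the metric, or combinatorially, using generators of the fundamental group. If one chooses a geodesic uniformly among those for which one of these lengths is below a large bound, the other length has Gaussian fluctuations. See \cite{CP20}, \cite{GTT} for results of this kind.

Cantrell and Pollicott \cite{CP} proved such limit laws on translation surfaces, where the combinatorial length counts passages through singularities. Their argument uses spectral theory, Tauberian theory and the method of moments. In this note we obtain the same theorems by a direct probabilistic argument.

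\subsection{Translation surfaces}
Let $(X,\omega)$ be a translation surface whose set $\cX$ of singularities, the zeros of $\omega$, is non-empty. Let $\cS$ be the set of oriented saddle connections. A \emph{saddle connection path} is a string $p=s_1\cdots s_n$ of elements of $\cS$ that traces out a local geodesic. Its geometric length is $\ell(p)=\sum_j\ell(s_j)$ and its singularity length is $|p|=n+1$. As in \cite{CP}, we call $p$ \emph{closed} if its two endpoints coincide, with no condition on the angle there.

Fix $x\in\cX$, and let $\mu_T$ be the uniform probability measure on the saddle connection paths $p$ that start at $x$ and have $\ell(p)<T$. The next three theorems are the main results of \cite{CP}.

\begin{theorem}\label{thm.sing}
There are $\Lambda>0$ and $\sigma^2>0$ such that, for all $\epsilon>0$ and $a<b$,
\[
\limsup_{T\to\infty}\frac1T\log\mu_T\left\{\left|\frac{|p|}{T}-\Lambda\right|>\epsilon\right\}<0
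\]
and
\[
\lim_{T\to\infty}\mu_T\left\{\frac{|p|-\Lambda T}{\sqrt T}\in[a,b]\right\}=\frac1{\sqrt{2\pi}\,\sigma}\int_a^b e^{-u^2/2\sigma^2}\,du.
\]
\end{theorem}

A \emph{saddle cost function} is a map $\varphi:\cS\to\R$ for which $|\varphi|/\ell$ is bounded. We extend it additively to paths. We write $\cN(0,\Sigma)$ for the centred Gaussian law with covariance $\Sigma$, which may be degenerate. In particular $\cN(0,0)$ is the point mass at $0$.

\begin{theorem}\label{thm.general}
For every saddle cost function $\varphi$ there are $\Lambda\in\R$ and $\sigma^2\ge0$ such that
\[
\limsup_{T\to\infty}\frac1T\log\mu_T\left\{\left|\frac{\varphi(p)}{T}-\Lambda\right|>\epsilon\right\}<0\quad\text{for all }\epsilon>0,
\]
and the law of $(\varphi(p)-\Lambda T)/\sqrt T$ under $\mu_T$ converges to $\cN(0,\sigma^2)$. Moreover:
\begin{enumerate}[(i)]
\item $\Lambda>0$ if $\varphi\ge0$ and $\varphi$ is not identically zero;
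\item $\sigma^2=0$ if and only if, for some $\tau\in\R$, every closed saddle connection path satisfies $\varphi(p)=\tau\ell(p)$;
\item $\Lambda$ and $\sigma^2$ do not depend on $x$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm.multi}
Let $\varphi:\cS\to\R^k$ be a vector of saddle cost functions. There are $\Lambda\in\R^k$ and a positive semidefinite matrix $\Sigma$ such that, in any norm,
\[
\limsup_{T\to\infty}\frac1T\log\mu_T\left\{\left\|\frac{\varphi(p)}{T}-\Lambda\right\|>\epsilon\right\}<0\quad\text{for all }\epsilon>0,
\]
and the law of $(\varphi(p)-\Lambda T)/\sqrt T$ under $\mu_T$ converges to $\cN(0,\Sigma)$. The matrix $\Sigma$ is singular if and only if some non-zero $t\in\R^k$ satisfies $\langle t,\varphi(p)-\Lambda\ell(p)\rangle=0$ for every closed saddle connection path $p$.
\end{theorem}

We also recover the two applications of Theorem \ref{thm.multi} given in \cite{CP}.

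\begin{corollary}\label{cor.examples}
The limit laws of Theorem \ref{thm.multi} hold with $\Sigma$ non-singular for:
\begin{enumerate}[(i)]
\item the holonomy $\int_p\omega\in\mathbb C=\R^2$, in which case $\Lambda=0$;
\item the vector of the numbers of visits of $p$ to distinct singularities $y_1,\ldots,y_k$, in which case every entry of $\Lambda$ is positive.
\end{enumerate}
\end{corollary}

\subsection{Method and earlier work}
The proof in \cite{CP} studies a Poincar\'e series in several complex variables. Following Hofbauer and Keller \cite{HK} and Colognese and Pollicott \cite{ColP}, the series is continued meromorphically by reducing an infinite matrix to a finite one. The leading pole is studied by perturbing an eigenvalue, and other poles on the critical line are excluded by showing that the lengths do not lie in a lattice. Every mixed moment is then computed from Fa\`a di Bruno's formula and Delange's Tauberian theorem, with separate arguments according to parity, extending the method of Hwang and Janson \cite{HJ}. More recently Cantrell \cite{Can} has used trace class operators, together with results from \cite{CP}, to prove a local limit theorem for the singularity length of closed geodesics.

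Our proof uses no operators, complex analysis or moment computations, and needs no arithmetic information about lengths. It has three steps.
\begin{enumerate}
\item We find a saddle connection $s_0$ and $h>0$ such that the weights $e^{-h\ell(w)}$ of the first return loops $w$ at $s_0$ form a probability distribution with an exponential tail.
\item We write sums over paths exactly as expectations for a sequence of independent loops. The large deviation theorem then follows from a Chernoff bound.
\item We stop this sequence at a deterministic index, shortly before its length reaches $T$. The remaining loops hardly change the centred cost, and by the renewal theorem their expected weight hardly depends on the earlier loops. The classical central limit theorem then applies.
\end{enumerate}
The renewal theorem is used only in its textbook scalar form, to count paths without reference to the cost.

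The devices that we combine have a long history. Cutting at the returns to a state is Doeblin's method \cite{Doe}, and replacing a random index by a deterministic one is Anscombe's \cite{Ans}. For renewal theory in counting problems see Lalley \cite{Lal} and Janson \cite{Jan}. Step (1) is a version, with lengths, of known criteria for strong positive recurrence; see Ruette \cite{Rue} and especially Swart \cite{Swa}, who also removes states one at a time. It starts from the observation, used in \cite{ColP} and \cite{CP}, that the long saddle connections have small total weight. Finally, the triangulation arguments in Section \ref{sec.surfaces} follow Cantrell's proof of aperiodicity in \cite{Can}.

\section{Infinite directed graphs}\label{sec.graphs}

Consider a directed graph with a finite or countable set $\cS$ of vertices, which we call \emph{states}, and a length function $\ell:\cS\to(0,\infty)$. If there is an edge from $s$ to $s'$, we write $s\to s'$ and call $s'$ a successor of $s$. A \emph{path} is a non-empty string $s_1\cdots s_n$ with $s_j\to s_{j+1}$ for all $j<n$. It is a \emph{cycle} if also $s_n\to s_1$. Functions on $\cS$ are extended additively to strings.

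\medskip
\noindent\textbf{Assumptions:}
\begin{enumerate}
\item[(A1)] $\sum_{s\in\cS}e^{-r\ell(s)}$ is finite for every $r>0$;
\item[(A2)] for all $s,s'\in\cS$, some path begins with $s$ and ends with $s'$;
\item[(A3)] some state has at least two successors.
\end{enumerate}
\medskip

Fix non-empty sets $I,J\subset\cS$. Let $\cP(T)$ be the set of paths of length less than $T$ that begin in $I$ and end in $J$. It is finite by (A1), and non-empty for large $T$ by (A2). Let $\mu_T$ be the uniform probability measure on it. From now on $\|\cdot\|$ is the maximum norm on $\R^k$.

\begin{theorem}\label{thm.graph}
Assume \textup{(A1)--(A3)}, and let $\varphi:\cS\to\R^k$ be such that $\|\varphi\|/\ell$ is bounded. There are $\Lambda\in\R^k$ and a positive semidefinite matrix $\Sigma$, both independent of $I$ and $J$, with the following properties.
\begin{enumerate}[(a)]
\item There are $C,c>0$ such that, for all large $T$ and all $y\ge0$,
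\[
\mu_T\{\|\varphi(p)-\Lambda T\|>y\}\le Ce^{-cy^2/T}.
\]
\item The law of $(\varphi(p)-\Lambda T)/\sqrt T$ under $\mu_T$ converges to $\cN(0,\Sigma)$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop.constants}
If a coordinate of $\varphi$ is non-negative and not identically zero, then that coordinate of $\Lambda$ is positive. For $t\in\R^k$ and $\chi=\langle t,\varphi-\Lambda\ell\rangle$, the following are equivalent:
\begin{enumerate}
\item $\langle t,\Sigma t\rangle=0$;
\item there is $U:\cS\to\R$ with $\chi(s')=U(s')-U(s)$ whenever $s\to s'$;
\item there is $\tau\in\R$ with $\langle t,\varphi(p)\rangle=\tau\ell(p)$ for every cycle $p$.
\end{enumerate}
\end{proposition}

\begin{remark}
By (a), every power of $\|\varphi-\Lambda T\|/\sqrt T$ is uniformly integrable, so all moments converge in (b). This gives the formulae in \cite{CP} for $\Lambda$ and $\Sigma$ as limits of first and second moments.
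\end{remark}

\begin{remark}
The graphs in \cite{CP} carry lengths on edges, and fit our setting when their edges are taken as states. There it is assumed that the connecting paths in (A2) add a bounded length, and that the lengths of cycles do not lie in a lattice. We need neither assumption. Given (A2), condition (A3) only excludes a graph consisting of a single cycle.
\end{remark}

\section{Counting for graphs}\label{sec.counting}

By (A1) we have $\inf\ell>0$. The statements above are invariant under rescaling $\ell$, so in this section we assume that $\ell\ge1$. The letters $C,c$ denote positive constants, independent of $T$ and $y$, which may change from line to line.

\subsection{First return loops}
A \emph{loop} at a state $z$ is a path $w$ such that $zw$ is a path, and $z$ occurs in $w$ as the last term and nowhere else. The strings $q$ for which $zq$ is a path ending with $z$ are exactly the concatenations of $n\ge0$ loops at $z$, and this factorisation is unique. By (A2) and (A3), every state occurs in some loop at $z$, and every successor of $z$ begins one.

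For $A\subset\cS$ we sum over the paths whose terms all lie in $A$, and set
\[
Z_A(r)=1+\sum_{p\text{ in }A}e^{-r\ell(p)},\qquad h(A)=\inf\{r>0:Z_A(r)<\infty\},\qquad h=h(\cS).
\]

\begin{lemma}\label{lem.loops}
We have $0<h<\infty$, and there are a state $s_0$ and $\delta\in(0,h)$ such that
\[
\sum_{w\textup{ a loop at }s_0}e^{-h\ell(w)}=1\qquad\text{and}\qquad Z_{\cS\setminus\{s_0\}}(h-\delta)<\infty.
\]
\end{lemma}

\begin{proof}
Comparison with a geometric series shows that
\begin{equation}\label{eq.small}
h(A)\le r\quad\text{whenever}\quad\sum_{s\in A}e^{-r\ell(s)}<1.
\end{equation}
Taking $r$ large gives $h<\infty$. At a state with two successors there are two different loops, of length at most $D$ say. Their concatenations give $2^n$ paths of length at most $nD$ for each $n$, so $h>0$.

By (A1) and \eqref{eq.small}, deleting a suitable finite set of states lowers $h(\cdot)$ to at most $h/2$. Delete these states one at a time and stop at the first drop. We obtain $A\subset\cS$ and $s_0\in A$ such that $B=A\setminus\{s_0\}$ satisfies $h(B)<h(A)=h$. Choose $\delta>0$ with $h(B)<h-\delta$.

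Let $F(r)$ be the sum of $e^{-r\ell(w)}$ over all loops $w$ at $s_0$, and let $F_A(r)$ be the sum over those lying in $A$. Dropping the last term of a loop shows that $F_A\le Z_B$, so $F_A$ is finite and continuous on $[h-\delta,\infty)$. Cutting paths after each occurrence of $s_0$ gives
\[
Z_A(r)\le Z_B(r)+Z_B(r)^2\sum_{n\ge0}F_A(r)^n
\qquad\text{and}\qquad
\sum_{n\ge0}F(r)^n\le Z_{\cS}(r).
\]
The first inequality forces $F_A(h)\ge1$, since otherwise $Z_A(r)$ would be finite for some $r<h$. The second gives $F(r)<1$ for all $r>h$, so $F(h)\le1$ by monotone convergence. As $F_A\le F$, we conclude that $F_A(h)=F(h)=1$. In particular every loop at $s_0$ lies in $A$. Every state occurs in such a loop, so $A=\cS$ and $B=\cS\setminus\{s_0\}$.
\end{proof}

From now on all loops are at $s_0$. Let $W_1,W_2,\ldots$ be independent random loops with $\PP(W_j=w)=e^{-h\ell(w)}$. Then $\EE e^{\delta\ell(W_1)}\le Z_{\cS\setminus\{s_0\}}(h-\delta)<\infty$, so we may define
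\begin{equation}\label{eq.constants}
m=\EE\,\ell(W_1),\quad \Lambda=\frac{\EE\,\varphi(W_1)}{m},\quad \psi=\varphi-\Lambda\ell,\quad \Sigma=\frac{\EE\big[\psi(W_1)\psi(W_1)^{\mathsf T}\big]}{m}.
\end{equation}
None of these depends on $I$ or $J$. We will work with the random walks
\[
L_n=\ell(W_1\cdots W_n),\qquad Y_n=\psi(W_1\cdots W_n)\qquad(n\ge0).
\]
The steps of $L_n$ are at least $1$. The steps of $Y_n$ have mean $0$, covariance $m\Sigma$ and a finite exponential moment.

\subsection{From paths to random walks}
Let $\cP^*(T)$ be the set of paths in $\cP(T)$ that contain $s_0$, and let $\nu_T$ be the uniform probability measure on it. Each such path factors uniquely as
\[
p=a\,w_1\cdots w_n\,b\qquad(n\ge0).
\]
Here $a$ is a path that begins in $I$ and ends at its first occurrence of $s_0$, the $w_j$ are loops, and $b$ is a possibly empty string avoiding $s_0$ such that $s_0b$ is a path ending in $J$. Conversely, any such pieces of total length less than $T$ form a path in $\cP^*(T)$. Put
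\[
Y(p)=\psi(w_1\cdots w_n),\qquad R(p)=T-\ell(w_1\cdots w_n).
\]
Since $\ell(a)+\ell(b)<R(p)$, we have
\begin{equation}\label{eq.ends}
\|\varphi(p)-\Lambda T-Y(p)\|=\|\varphi(a)+\varphi(b)-\Lambda R(p)\|\le CR(p).
\end{equation}
We count the possible pairs of ends $(a,b)$ with the function
\[
g(u)=e^{-hu}\,\#\{(a,b):\ell(a)+\ell(b)<u\}\qquad(u\in\R).
\]

\begin{lemma}\label{lem.formula}
For every bounded function $f:\R^k\times\R\to\R$,
\begin{equation}\label{eq.formula}
e^{-hT}\sum_{p\in\cP^*(T)}f\big(Y(p),R(p)\big)=\EE\sum_{n\ge0}g(T-L_n)\,f(Y_n,T-L_n).
\end{equation}
\end{lemma}

\begin{proof}
A sequence of loops $(w_1,\ldots,w_n)$ of total length $L$ is the value of $(W_1,\ldots,W_n)$ with probability $e^{-hL}$. It can be completed to a path in $\cP^*(T)$ in exactly $e^{h(T-L)}g(T-L)$ ways. It therefore contributes the same amount to both sides.
\end{proof}

The function $g$ vanishes on $(-\infty,0]$, and Lemma \ref{lem.loops} gives
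\[
g(u)\le e^{-\delta u}\sum_{(a,b)}e^{-(h-\delta)(\ell(a)+\ell(b))}\le e^{-\delta u}\,Z_{\cS\setminus\{s_0\}}(h-\delta)^2=Ce^{-\delta u}.
\]
The numbers $T-L_n$ are at least $1$ apart. So for every realisation of the walk, every $T\in\R$ and every $y\ge0$,
\begin{equation}\label{eq.bounded}
\sum_{n\ge0}g(T-L_n)\le C\qquad\text{and}\qquad\sum_{n:\,T-L_n>y}g(T-L_n)\le Ce^{-\delta y}.
\end{equation}

To normalise \eqref{eq.formula} we use the classical renewal theorem; see \cite[\S XI.1]{Fel} or \cite[\S V.4]{Asm}.

\begin{proposition}[Renewal theorem]\label{prop.renewal}
Let $L_n$, $n\ge0$, be the partial sums of independent, identically distributed positive random variables with finite mean $m$. Let $g\ge0$ be a Borel function that vanishes on $(-\infty,0]$, is continuous almost everywhere, and satisfies $g(u)\le Ce^{-\delta u}$ for some $\delta>0$. Define
\[
H_\infty(T)=\frac dm\sum_{j\in\Z}g(T-jd)
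\]
if $d>0$ is the largest number such that $L_1\in d\Z$ almost surely, and $H_\infty(T)=\frac1m\int g$ if there is no such number. Then $\EE\sum_{n\ge0}g(T-L_n)-H_\infty(T)\to0$ as $T\to\infty$.
\end{proposition}

The lattice case is often stated as $\sum_n\PP(L_n=jd)\to d/m$ as $j\to\infty$. Summing against $g(T-jd)$ and using the bound on $g$ gives the form above.

Our function $g$ is continuous almost everywhere because $e^{hu}g(u)$ is monotone. By (A2) there is at least one pair $(a,b)$, so $g(u)\ge e^{-hu}$ for large $u$, and hence $\inf H_\infty>0$. Also $H_\infty(T-L_n)=H_\infty(T)$ in both cases. Thus the bounded function
\[
H(T)=e^{-hT}\#\cP^*(T)=\EE\sum_{n\ge0}g(T-L_n)
\]
satisfies, as $T\to\infty$,
\begin{equation}\label{eq.renewal}
H(T)\ge c,\qquad H(T-L_n)=H(T)+o(1)\ \text{ uniformly when }L_n\le T-\sqrt T.
\end{equation}
This is all that we need from renewal theory.

By Lemma \ref{lem.loops}, at most $Ce^{(h-\delta)T}$ paths in $\cP(T)$ avoid $s_0$. Together with \eqref{eq.formula}, \eqref{eq.bounded} and $H(T)\ge c$, this shows that for large $T$ and all $y\ge0$,
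\begin{equation}\label{eq.negligible}
\sup_E|\mu_T(E)-\nu_T(E)|\le Ce^{-\delta T}\qquad\text{and}\qquad\nu_T\{R>y\}\le Ce^{-\delta y}.
\end{equation}

\subsection{Large deviations}
We recall the maximal form of the Chernoff bound: for $M\ge1$ and $0\le y\le M$,
\begin{equation}\label{eq.chernoff}
\PP\Big(\max_{n\le M}\|Y_n\|>y\Big)\le Ce^{-cy^2/M}.
\end{equation}
To see this, let $\zeta_n$ be a coordinate of $Y_n$ or of $-Y_n$. As $\zeta_1$ is centred and has an exponential moment, there is $\kappa>0$ with $\EE e^{\theta\zeta_1}\le e^{\kappa\theta^2}$ for $0\le\theta\le1/\kappa$. Doob's inequality for the submartingale $e^{\theta\zeta_n}$ gives $\PP(\max_{n\le M}\zeta_n>y)\le e^{-\theta y+\kappa\theta^2M}$. Now take $\theta=y/(2\kappa M)$.

\begin{proof}[Proof of Theorem \ref{thm.graph}(a)]
Since $L_n\ge n$, only the terms with $n\le T$ contribute to \eqref{eq.formula}. So for $0\le y\le T$, the bounds \eqref{eq.bounded}, \eqref{eq.renewal} and \eqref{eq.chernoff} give
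\[
\nu_T\{\|Y\|>y\}\le C\,\PP\Big(\max_{n\le T}\|Y_n\|>y\Big)\le Ce^{-cy^2/T}.
\]
By \eqref{eq.ends}, we can fix $C_0$ such that $\|\varphi-\Lambda T\|$ is at most $C_0\max(\|Y\|,R)$ on $\cP^*(T)$ and at most $C_0T$ on $\cP(T)$. Using \eqref{eq.negligible}, we obtain for $0\le y\le T$
\[
\mu_T\{\|\varphi-\Lambda T\|>C_0y\}\le C\big(e^{-cy^2/T}+e^{-\delta y}+e^{-\delta T}\big)\le 3Ce^{-\min(c,\delta)y^2/T}.
\]
For $y>T$ the left side is zero. Rescaling $y$ finishes the proof.
\end{proof}

\subsection{The central limit theorem}

\begin{proof}[Proof of Theorem \ref{thm.graph}(b)]
By \eqref{eq.ends} and \eqref{eq.negligible}, it is enough to show that the law of $Y/\sqrt T$ under $\nu_T$ converges to $\cN(0,\Sigma)$. Let $f:\R^k\to\R$ be bounded and Lipschitz. For large $T$, put $K=\lceil T^{2/3}\rceil$ and $N=\lfloor T/m\rfloor-K$. Let $\Omega_T$ be the event that
\[
L_N\le T-\sqrt T,\qquad L_{N+2K}\ge T,\qquad\max_{N\le n\le N+2K}\|Y_n-Y_N\|\le T^{2/5}.
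\]
Then $\PP(\Omega_T)\to1$. For the first two conditions this follows from Chebyshev's inequality, since $L_N$ and $L_{N+2K}$ have means $T-mK+O(1)$ and $T+mK+O(1)$ and variances $O(T)$. For the third it follows from \eqref{eq.chernoff} with $M=2K$, since $T^{4/5}/K\to\infty$.

Uniformly on $\Omega_T$ we have
\begin{equation}\label{eq.freeze}
\sum_{n\ge0}g(T-L_n)\,f\Big(\frac{Y_n}{\sqrt T}\Big)=f\Big(\frac{Y_N}{\sqrt T}\Big)\sum_{n\ge N}g(T-L_n)+o(1).
\end{equation}
Indeed, the terms with $n<N$ contribute $O(e^{-\delta\sqrt T})$ by \eqref{eq.bounded}, and those with $n>N+2K$ vanish. The other terms have bounded total weight, and in each of them $f(Y_n/\sqrt T)=f(Y_N/\sqrt T)+O(T^{-1/10})$.

Both sums in \eqref{eq.freeze} are uniformly bounded off $\Omega_T$ as well, so we may take expectations. The walk $(L_{N+j}-L_N)_{j\ge0}$ is a copy of $(L_j)_{j\ge0}$ independent of $W_1,\ldots,W_N$. Given these loops, the sum on the right therefore has conditional expectation $H(T-L_N)$. By \eqref{eq.formula} and then \eqref{eq.renewal},
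\begin{align*}
H(T)\int f\Big(\frac{Y}{\sqrt T}\Big)\,d\nu_T
&=\EE\Big[f\Big(\frac{Y_N}{\sqrt T}\Big)H(T-L_N)\Big]+o(1)\\
&=H(T)\,\EE f\Big(\frac{Y_N}{\sqrt T}\Big)+o(1).
\end{align*}
Divide by $H(T)\ge c$. The vector $Y_N$ is a sum of $N\sim T/m$ independent, identically distributed centred vectors with covariance $m\Sigma$. By the classical central limit theorem, the law of $Y_N/\sqrt T$ converges to $\cN(0,\Sigma)$, and the result follows.
\end{proof}

\subsection{The mean and the variance}

\begin{proof}[Proof of Proposition \ref{prop.constants}]
Every loop has positive probability and every state occurs in a loop. The claim about $\Lambda$ therefore follows from \eqref{eq.constants}. Likewise $\langle t,\Sigma t\rangle=\EE[\chi(W_1)^2]/m$, so (1) holds exactly when $\chi$ vanishes on all loops.

Assume (1). Given $s\in\cS$, choose strings $q,q'$ such that $s_0q$ is a path ending with $s$ and $sq'$ is a path ending with $s_0$. Then $qq'$ is a concatenation of loops, so $\chi(q)=-\chi(q')$. Hence $U(s)=\chi(q)$ does not depend on the choice of $q$. If $s\to s'$ then $U(s')=\chi(qs')=U(s)+\chi(s')$, which is (2).

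Summing (2) around a cycle gives (3) with $\tau=\langle t,\Lambda\rangle$. Finally, assume (3). Loops are cycles, so \eqref{eq.constants} gives $\langle t,\Lambda\rangle=\tau$. Thus $\chi$ vanishes on all loops, and (1) holds.
\end{proof}

\section{Translation surfaces}\label{sec.surfaces}

We return to the surface $(X,\omega)$ and its set $\cS$ of oriented saddle connections. We use three standard geometric facts.
\begin{enumerate}
\item[(F1)] For large $T$, the number of saddle connections of length at most $T$ lies between two positive multiples of $T^2$ (Masur \cite{Mas88}, \cite{Mas90}).
\item[(F2)] For all $s,s'\in\cS$, some saddle connection path begins with $s$ and ends with $s'$ (Dankwart; see \cite[Proposition 2.3]{Dan} and \cite[\S6]{ColP}).
\item[(F3)] The surface has a triangulation by Euclidean triangles, with vertex set $\cX$, whose edges are saddle connections (see \cite[\S4]{MS}).
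\end{enumerate}

For $s\in\cS$, write $s^-$ and $s^+$ for its initial and terminal singularities, and $\bar s$ for its reverse. The directions leaving a singularity form a circle of length at least $4\pi$. Declare that $s_1\to s_2$ if $s_1^+=s_2^-$ and the initial directions of $\bar s_1$ and $s_2$ are at distance at least $\pi$ in this circle. This is the condition for $s_1s_2$ to be a local geodesic. So the paths of the resulting graph are exactly the saddle connection paths.

Assumptions (A1) and (A2) follow from (F1) and (F2). The edges in (F3) cut each circle of directions into arcs shorter than $\pi$, so
\begin{equation}\label{eq.arc}
\text{every open arc of length $\pi$ contains the direction of a saddle connection.}
\end{equation}
The directions allowed after a given saddle connection fill an arc of length at least $2\pi$, and (A3) follows. Thus Section \ref{sec.graphs} applies to every vector $\varphi$ of saddle cost functions. The measure $\mu_T$ of the introduction corresponds to $I=\{s:s^-=x\}$ and $J=\cS$.

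\subsection{Proof of the main results}
A closed saddle connection path need not be a cycle, since the angle condition may fail where it closes up. The next lemma shows that this does not affect the criterion for zero variance.

\begin{lemma}\label{lem.variance}
For $t\in\R^k$ and $\chi=\langle t,\varphi-\Lambda\ell\rangle$, the following are equivalent:
\begin{enumerate}
\item $\langle t,\Sigma t\rangle=0$;
\item there is $V:\cX\to\R$ with $\chi(s)=V(s^+)-V(s^-)$ for every $s\in\cS$;
\item $\chi$ vanishes on all closed saddle connection paths;
\item there is $\tau\in\R$ with $\langle t,\varphi\rangle=\tau\ell$ on all closed saddle connection paths.
\end{enumerate}
\end{lemma}

\begin{proof}
The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are immediate. Cycles are closed, so Proposition \ref{prop.constants} gives (4)$\Rightarrow$(1).

Assume (1), and take $U$ from Proposition \ref{prop.constants}. Suppose that $s_1,s_2$ end at the same singularity, and that the initial directions of $\bar s_1,\bar s_2$ are less than $\pi$ apart. The directions forbidden after $s_1$ or after $s_2$ then form an arc of length less than $3\pi$. By \eqref{eq.arc} there is a common successor $s'$, and so
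\[
U(s_1)=U(s')-\chi(s')=U(s_2).
\]
Any two saddle connections ending at the same singularity are linked by a chain of such pairs, obtained by going round the singularity through the edges of the triangulation. Hence $U(s)=V(s^+)$ for some $V:\cX\to\R$. Every $s$ is a successor of some saddle connection ending at $s^-$, so (2) follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm.general} and \ref{thm.multi}]
Theorem \ref{thm.graph}(a) with $y=\epsilon T$ gives the large deviation bounds, since all norms on $\R^k$ are equivalent. Theorem \ref{thm.graph}(b) gives the central limit theorems. The constants do not depend on $I$, and hence not on $x$. The positivity of $\Lambda$ comes from Proposition \ref{prop.constants}. The two degeneracy criteria are the equivalences (1)$\Leftrightarrow$(4) and (1)$\Leftrightarrow$(3) of Lemma \ref{lem.variance}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.sing}]
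Since $\inf\ell>0$, the constant $\varphi\equiv1$ is a saddle cost function, and $|p|=\varphi(p)+1$. So Theorem \ref{thm.general} gives both limit laws, with $\Lambda>0$. If $\sigma^2$ were zero, then $1-\Lambda\ell(s)$ would be bounded on $\cS$ by Lemma \ref{lem.variance}(2), as $\cX$ is finite. But $\ell$ is unbounded by (F1).
\end{proof}

\subsection{Further cases of positive variance}

\begin{proof}[Proof of Corollary \ref{cor.examples}]
(i) Let $\varphi(s)=\int_s\omega$. To compute $\Lambda$ we may take $I=J=\cS$. Reversing paths then preserves $\mu_T$ and changes the sign of $\varphi$, so $\Lambda=0$ by Theorem \ref{thm.graph}(a). Suppose that $\langle t,\Sigma t\rangle=0$ with $t\ne0$. Take $V$ from Lemma \ref{lem.variance}, and a singularity $y$ at which $V$ is largest. By \eqref{eq.arc}, some $s$ leaves $y$ with $\langle t,\varphi(s)\rangle>0$. Then $V(s^+)>V(y)$, a contradiction.

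(ii) Let the $j$th coordinate of $\varphi(s)$ be $1$ if $s^+=y_j$ and $0$ otherwise. For paths starting at $x$, the vector of visits differs from $\varphi(p)$ by a constant. The entries of $\Lambda$ are positive by Proposition \ref{prop.constants}. Suppose that $\langle t,\Sigma t\rangle=0$. Put $\alpha(y_j)=t_j$, and $\alpha=0$ at the other singularities. Adding the identities of Lemma \ref{lem.variance}(2) for $s$ and $\bar s$ gives
\[
\alpha(s^-)+\alpha(s^+)=2\langle t,\Lambda\rangle\,\ell(s)\qquad\text{for all }s\in\cS.
\]
The left side is bounded and $\ell$ is not, so $\langle t,\Lambda\rangle=0$ and $\alpha(s^+)=-\alpha(s^-)$. Going round a triangle with a vertex at $y_j$ gives $t_j=-t_j$. Hence $t=0$.
\end{proof}

\end{document}
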